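\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Aut{\mathrm{Aut}}
\renewcommand\S{\mathrm{S}}
\newcommand\Z{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Regular bipartite multigraphs with few symmetries:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cameron, del Valle and Roney-Dougal found the least and greatest numbers of colour-preserving automorphisms of an $l$-regular bipartite multigraph with $k\geq 8$ vertices of each colour. We give a short, self-contained proof of their theorem, in which one inequality in one parameter replaces several separate minimisations. Their argument relies on James's theorem on asymmetric regular bipartite graphs. We prove the required statement directly, by changing three rows of a circulant matrix. We also recover their results on random multigraphs by a brief count.
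\end{abstract}

\section{Introduction}

By a theorem of Erd\H{o}s and R\'enyi~\cite{erren}, a typical large simple graph has no symmetry at all. A regular multigraph of large degree on few vertices must have some, since it has parallel edges and these may be permuted. Spreading the edges evenly keeps the number of such permutations down, but may create symmetries of the vertices. This paper concerns the best compromise in the bipartite case.

Following~\cite{cdr}, a \emph{$(k,l)$-bipartite graph} is a multigraph with $k$ black and $k$ white vertices, all of degree $l$, in which every edge has one end of each colour. An \emph{automorphism} consists of a permutation of the vertices and a permutation of the edges which together preserve colours and incidence. Write $\chi(k,l)$ for the least, and $\mu(k,l)$ for the greatest, value of $|\Aut(\Gamma)|$ over all such graphs $\Gamma$.

These groups also arise as the 2-point stabilisers of $\S_{kl}$ acting on partitions into $k$ parts of size $l$. In that setting James~\cite{james} showed that $\chi(k,l)=1$ exactly when $l\geq3$ and $k\geq\max\{8,l+3\}$, and Morris and Spiga~\cite{ms} later found the base size of the action in all cases. Our main purpose is to give a simpler proof of the following theorem.

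\begin{theorem}[Cameron, del Valle and Roney-Dougal {\cite[Theorem 1.1]{cdr}}]\label{main}
Let $k\geq 8$ and $l\geq2$, and let $q$ and $r$ be the integers with $l=qk+r$ and $-2\leq r\leq k-3$. Then $\mu(k,l)=k!\,l!^k$ and $\chi(k,2)=2k$. For $l>2$,
$$\chi(k,l)=\begin{cases}
(q+1)!^k\,q!^{k^2-2k}\,(q-1)!^k&\text{if $r=0$},\\
(q+r)!^{k+\lceil k/2\rceil }\,q!^{k^2-k-2\lceil k/2\rceil}\,(q-r)!^{\lceil k/2\rceil}&\text{if $r=\pm1$},\\
(q+\varepsilon)!^{2k+1}\,q!^{k^2-2k-2}\,(q-\varepsilon)!&\text{if $r=2\varepsilon$ with $\varepsilon=\pm1$},\\
(q+1)!^{rk}\,q!^{k^2-rk}&\text{if $3\leq r\leq k-3$}.
\end{cases}$$
\end{theorem}

The proof in~\cite{cdr} quotes James's theorem for $r\geq3$. For each of $r=0$, $r=\pm1$ and $r=\pm2$ it carries out a separate minimisation, with subcases according to the extreme edge multiplicities. Here we subtract $q$ from every multiplicity and keep track of a single number, the \emph{deficit} of the resulting matrix. Each unit of deficit saved gains at most a factor of $2$ in the estimate for edge permutations (Lemma~\ref{fact}). Each unit saved below a certain threshold costs a factor of $2$ in vertex permutations (Proposition~\ref{lower}). The lower bound follows at once, and large entries need no separate treatment.

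Several ingredients are due to the authors of~\cite{cdr}. Formula~\eqref{aut} is theirs. So are the three examples in Lemma~\ref{small}: we only redraw their matrices as signed graphs, which makes the asymmetry immediate. The two sources of symmetry in Proposition~\ref{lower}, interchangeable leaves and alternating cycles, appear in matrix form in their Proposition~3.8 and Lemma~2.7. The statement of Lemma~\ref{large} is the existence half of James's theorem. We prove it by one construction covering the whole range; we have not compared this with James's own examples, and claim no priority for it. No result from these papers is assumed, and no computation is needed.

The probabilistic theorems of~\cite{cdr} also have a short proof, which is independent of the rest of the paper.

\begin{theorem}\label{random}
Fix $k\geq2$ and a non-negative function $f(l)=o(l)$. Choose $\Gamma$ uniformly, either from the isomorphism classes of $(k,l)$-bipartite graphs or from their bipartite adjacency matrices. With probability tending to $1$ as $l\to\infty$,
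\begin{itemize}
\item[(i)] $\Aut(\Gamma)$ fixes all the vertices, provided that $k\geq3$;
\item[(ii)] $|\Aut(\Gamma)|\leq 2^{-f(l)}\,l!^k$; and
\item[(iii)] all $k^2$ edge multiplicities differ from $l/k$ by more than $f(l)$.
\end{itemize}
\end{theorem}

Parts (i) and (ii), with $f(l)=(k-1)^2\log_2l$, imply \cite[Theorem 1.2]{cdr}, and part (iii) is \cite[Theorem 1.4]{cdr}.

Section~\ref{prelim} introduces the deficit and estimates the number of edge permutations. We prove Theorem~\ref{main} in Section~\ref{minaut} and Theorem~\ref{random} in Section~\ref{asym}.

\section{Preliminaries}\label{prelim}

An \emph{$s$-matrix} is a $k\times k$ integer matrix $D=(d_{ij})$ whose rows and columns each sum to $s$; negative entries are allowed. We regard $D$ as a weighted simple graph, with the rows as black vertices, the columns as white vertices, and an edge $ij$ of weight $d_{ij}$ whenever $d_{ij}\neq0$. Thus the weights at each vertex sum to $s$. Let $K_D\leq\S_k\times\S_k$ be the group of vertex permutations preserving colours and weights, and call $D$ \emph{asymmetric} if $K_D=1$. The \emph{deficit} of $D$ is
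$$m(D):=\sum_{d_{ij}<0}|d_{ij}|.$$

The bipartite adjacency matrices of $(k,l)$-bipartite graphs are precisely the non-negative $l$-matrices. If $\Gamma$ has matrix $N=(n_{ij})$, then an automorphism of $\Gamma$ is an element of $K_N$ together with a bijection from each set of parallel edges to its image. Hence
\begin{equation}\label{aut}
|\Aut(\Gamma)|=|K_N|\prod_{i,j}n_{ij}!.
\end{equation}

Let $k,l,q,r$ be as in Theorem~\ref{main}. Put $s=|r|$, and put $\varepsilon=-1$ if $r<0$ and $\varepsilon=1$ otherwise. With $J$ the all-one matrix, we may write
$$N=qJ+\varepsilon D,$$
where $D$ is an $s$-matrix and $K_D=K_N$. For $q\geq1$ and $m\geq0$ define
$$F(m):=(q+\varepsilon)!^{sk+m}\,q!^{k^2-sk-2m}\,(q-\varepsilon)!^m.$$

\begin{lemma}\label{fact}
Suppose that $q\geq1$. Then $\prod_{i,j}n_{ij}!\geq F(m(D))$, with equality if all entries of $D$ lie in $\{0,\pm1\}$. Moreover, $F(m)<F(m+1)\leq2F(m)$ for all $m\geq0$.
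\end{lemma}

\begin{proof}
Let $d\geq0$. Then $(q+d)!\geq q!\,(q+1)^d$, and $(q-d)!\geq q!\,q^{-d}$ if $d\leq q$. In both cases
$$(q\pm d)!\geq q!\left(\frac{(q\pm1)!}{q!}\right)^{d},$$
with equality for $d\leq1$. The negative entries of $D$ sum to $-m(D)$, so the positive ones sum to $sk+m(D)$. Multiplying over all entries gives the first claim. The second holds because $F(m+1)/F(m)=(q+1)/q$.
\end{proof}

Finally, define the thresholds
$$m_0=k,\qquad m_1=\lceil k/2\rceil,\qquad m_2=1,\qquad m_s=0\quad\text{for }3\leq s\leq k-3.$$
When $q\geq1$, all four cases of the formula in Theorem~\ref{main} read $\chi(k,l)=F(m_s)$.

\section{Minimising the number of automorphisms}\label{minaut}

Throughout this section $k\geq8$. We first construct asymmetric $s$-matrices of deficit $m_s$, and then show that a smaller deficit forces symmetry.

Call a cycle \emph{alternating} if its edges have weights $1$ and $-1$ in turn. An automorphism which preserves an alternating cycle and fixes one of its vertices fixes all of them, since a reflection in that vertex would change the weights.

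\begin{lemma}\label{small}
For $s\in\{0,1,2\}$ there is an asymmetric $s$-matrix with entries in $\{0,\pm1\}$ and deficit $m_s$.
\end{lemma}

\begin{proof}
Each graph below has $k$ vertices of each colour, weights summing to $s$ at each vertex, and $m_s$ edges of weight $-1$.

For $s=0$, take alternating cycles of lengths $6$ and $2k-6$ with just one vertex in common, coloured black, and add an isolated black vertex. The lengths differ, so an automorphism preserves each cycle and fixes their common vertex. It is therefore trivial.

For $s=1$, take an alternating cycle of length $2\lceil k/2\rceil$ and add a chord between two vertices at distance $3$. Attach a leaf to every other vertex of the cycle, and add an isolated edge if $k$ is even. All added edges have weight $1$. The ends of the chord are the only vertices of degree $3$ with no adjacent leaf, and they have different colours, so an automorphism fixes both. It then preserves the cycle, so fixes it pointwise, and hence is trivial.

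For $s=2$, join the ends of an edge of weight $-1$ by three internally disjoint paths of lengths $3$, $5$ and $2k-7$, with all edges of weight $1$. An automorphism fixes both ends of the negative edge. The three lengths differ, so it is trivial.
\end{proof}

\begin{lemma}\label{large}
For $3\leq s\leq k-3$ there is an asymmetric $s$-matrix with entries in $\{0,1\}$.
\end{lemma}

\begin{proof}
Replacing $D$ by $J-D$ turns the case $s=3$ into the case $s=k-3$, so assume that $s\leq k-4$. Index the columns by $\Z/k\Z$, and identify each row with the set of positions of its ones. Start from the circulant $s$-matrix with rows $I_i=\{i,i+1,\dots,i+s-1\}$. Let $M=\{3,\dots,s-1\}$, which is empty if $s=3$, and replace the three rows
$$I_0=M\cup\{0,1,2\},\qquad I_1=M\cup\{1,2,s\},\qquad I_3=M\cup\{s,s+1,s+2\}$$
by
$$A=M\cup\{0,2,s\},\qquad B=M\cup\{1,2,s+1\},\qquad C=M\cup\{1,s,s+2\}.$$
No row or column sum changes. The row $I_2=M\cup\{2,s,s+1\}$ is retained.

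Use the metric $\delta(X,Y)=|X\setminus Y|$ on $s$-sets, for which
$$\delta(I_i,I_{i+j})=\min\{j,\,k-j,\,s,\,k-s\}\qquad(0\leq j\leq k).$$
Each of $A,I_2,B,C$ is at distance $1$ from the set $I_1$, so at distance at least $2$ from $I_4,\dots,I_{k-2}$, by the triangle inequality. Each also contains at most one of the elements $k-1,0,1$ of $I_{k-1}$, so is at distance at least $2$ from $I_{k-1}$. Hence the rows are distinct, and joining those at distance $1$ gives a graph whose components are the three paths
$$C,\qquad\quad A - I_2 - B,\qquad\quad I_4 - I_5 - \cdots - I_{k-1}.$$

An automorphism $g$ of the matrix preserves $\delta$, and these paths have $1$, $3$ and $k-4\geq4$ vertices. So $g$ preserves each path, and fixes $C$ and $I_2$. It cannot swap $A$ and $B$, as $A\cap C\subseteq I_2$ but $B\cap C\not\subseteq I_2$. It cannot reverse the long path, as $\delta(I_2,I_4)=2$ but $\delta(I_2,I_{k-1})=3$. Thus $g$ fixes every row.

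For $4\leq i\leq k-2$ we have $I_i\setminus I_{i+1}=\{i\}$, so $g$ fixes column $i$. Among $A,B,C$, the remaining columns $k-1,0,1,2,3$ lie respectively in none, in $A$ only, in $B$ and $C$ only, in $A$ and $B$ only, and in at least $A$ and $C$. So these columns are fixed too.
\end{proof}

We now turn to the lower bound.

\begin{proposition}\label{lower}
Let $0\leq s\leq k-3$, and let $D$ be an $s$-matrix of deficit $m=m_s-t$, where $t\geq1$. Then $|K_D|\geq2^t$.
\end{proposition}

\begin{proof}
Since $m\geq0$, we have $s\leq2$. If $s=2$ then $m=0$ and $t=1$, and each component is a cycle with all weights $1$ or a single edge of weight $2$. Rotating a cycle by two steps, or swapping two components if there is no cycle, shows that $|K_D|\geq2$.

Now let $s\leq1$. Call a vertex \emph{inner} if it lies on a negative edge, and \emph{outer} otherwise. Let there be $a$ black and $b$ white inner vertices, so that $a,b\leq m$. We use the bound $n!\geq2^{n-1}$, valid for all $n\geq0$.

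If $s=0$ then the outer vertices are isolated, so
\begin{equation}\label{zero}
|K_D|\geq(k-a)!\,(k-b)!\geq2^{2k-a-b-2}\geq2^{2t-2}.
\end{equation}
If $s=1$ then each outer vertex lies on exactly one edge, of weight $1$. Sort the $k-a$ outer black vertices into $b+1$ possibly empty classes: the outer neighbours of each inner white vertex form one class, and the black ends of isolated edges form the last. The classes may be permuted internally, independently of each other, with isolated edges moving as a whole. As $k\geq2m_1-1$, this gives
\begin{equation}\label{one}
|K_D|\geq2^{(k-a)-(b+1)}\geq2^{k-2m-1}\geq2^{2t-2}.
\end{equation}

These bounds suffice if $t\geq2$, so suppose for a contradiction that $t=1$ and $K_D=1$. Then equality holds throughout \eqref{zero} or \eqref{one}, so $a=b=m$. Therefore each inner vertex lies on exactly one negative edge, and this has weight $-1$. If $s=1$, we also have $k-a=b+1$, and no class has two members, so every class has exactly one. The same holds with the colours exchanged.

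Thus, for both values of $s$, each inner vertex has exactly $s$ outer neighbours. The weights of its edges to inner vertices therefore sum to $0$, so there are just two such edges, of weights $-1$ and $1$. Since $m=m_s-1>0$, the inner vertices induce a non-empty disjoint union of alternating cycles. Rotating one of them by two steps, together with any attached leaves, is a non-trivial automorphism, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An automorphism of a $(k,l)$-bipartite graph is determined by its action on the edges, and preserves their partition by black end into $k$ sets of size $l$. So there are at most $k!\,l!^k$ automorphisms. By \eqref{aut}, equality holds when $N$ is $l$ times the identity matrix.

If $l=2$ then the components are cycles, of lengths $2k_1,\dots,2k_c$ say, where a double edge is a cycle of length $2$. The $i$th has $2k_i$ automorphisms, so $|\Aut(\Gamma)|\geq\prod_i2k_i\geq\sum_i2k_i=2k$, with equality for a single cycle.

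Let $l>2$. If $q=0$ then $3\leq l=r\leq k-3$, and Lemma~\ref{large} gives $\chi(k,l)=1$, as required. So let $q\geq1$, and take $D$ from Lemma~\ref{small} or~\ref{large}. Then $qJ+\varepsilon D$ is a non-negative $l$-matrix, whose graph has exactly $F(m_s)$ automorphisms by \eqref{aut} and Lemma~\ref{fact}.

Conversely, let $\Gamma$ be any $(k,l)$-bipartite graph, with matrix $qJ+\varepsilon D$, and put $m=m(D)$. By \eqref{aut} and Lemma~\ref{fact}, $|\Aut(\Gamma)|\geq|K_D|\,F(m)$. If $m\geq m_s$ then this is at least $F(m_s)$, as $F$ is increasing. If $m<m_s$ then Proposition~\ref{lower} and Lemma~\ref{fact} give
$$|\Aut(\Gamma)|\geq2^{m_s-m}F(m)\geq F(m_s).$$
Hence $\chi(k,l)=F(m_s)$.
\end{proof}

\section{Asymptotics}\label{asym}

In this section $k\geq2$ is fixed, and implied constants depend only on $k$.

\begin{proof}[Proof of Theorem~\ref{random}]
Each isomorphism class has between $1$ and $k!^2$ matrices, so it is enough to consider a uniformly chosen non-negative $l$-matrix $N$. Put $n=(k-1)^2$.

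Any $(k-1)\times(k-1)$ array of integers extends uniquely to an $l$-matrix by adding a last row and column. If the chosen integers are within $l/k^3$ of $l/k$, then the added ones are within $nl/k^3<l/k$ of $l/k$, so all are positive. Hence for $l\geq k^3$ there are at least $(l/k^3)^n$ choices for $N$.

On the other hand, $N$ is determined by the $n$ entries outside any given row and column. So a given entry takes a given value in at most $(l+1)^{n-1}$ matrices, that is, with probability $O(1/l)$. If $k\geq3$ then two given entries are equal with probability $O(1/l)$ as well, since some row and some column avoid both.

By the union bound, the following hold with probability tending to $1$: no entry is within $f(l)$ of $l/k$; the number $h=\min\{n_{11},l-n_{11}\}$ exceeds $f(l)+2\log_2k!$; and, if $k\geq3$, all entries are distinct. The first statement is (iii). The last gives $K_N=1$, which is (i). For (ii), the product of the factorials in each row is at most $l!$, and in the first row it is at most $l!/\binom lh\leq2^{-h}\,l!$. So \eqref{aut} gives
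$$|\Aut(\Gamma)|\leq k!^2\,2^{-h}\,l!^k\leq2^{-f(l)}\,l!^k.\qedhere$$
\end{proof}

\begin{thebibliography}{9}

\bibitem{cdr}
P.J. Cameron, C. del Valle and C.M. Roney-Dougal, \emph{Regular bipartite multigraphs have many (but not too many) symmetries}, Discrete Analysis 2025:22; arXiv:2405.20002.

\bibitem{erren}
P. Erd\H{o}s and A. R\'enyi, \emph{Asymmetric graphs}, Acta Math. Acad. Sci. Hungar. \textbf{14} (1963), 295--315.

\bibitem{james}
J.P. James, \emph{Partition actions of symmetric groups and regular bipartite graphs}, Bull. London Math. Soc. \textbf{38} (2006), 224--232.

\bibitem{ms}
J. Morris and P. Spiga, \emph{On the base size of the symmetric and the alternating group acting on partitions}, arXiv:2102.10428 (2021).

\end{thebibliography}
\end{document}
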